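\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bV}{\mathbb V}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Commutative current operators, functional models and the topological degeneracy of Read--Rezayi states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of the space of Read--Rezayi quantum Hall states on any compact Riemann surface, with any number of pinned and free quasiholes, once the number of particles exceeds an explicit bound. This proves the topological degeneracy predicted for these non-abelian states, the Moore--Read state among them. We also compute the Chern character of the bundle of states over the Jacobian. Without free quasiholes, this bundle is projectively flat on a finite cover.
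\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction.}

The current $e(t)$ of $\hat{\mathfrak{sl}}(2)$ commutes with itself, and at level $k$ integrability forces $e(t)^{k+1}=0$. Its correlation functions are therefore symmetric polynomials which vanish when $k+1$ variables coincide. This is the functional model of Feigin and Stoyanovsky \cite{FS}. The electron operator of the Read--Rezayi quantum Hall state \cite{RR} is $e(t)$ times a Heisenberg vertex operator, which contributes a factor $\prod_{i<j}(t_i-t_j)^M$. The case $k=1$ is the Laughlin state, the case $k=2$ is the Moore--Read state \cite{MR}, and states of fermions have odd $M$.

Wen and Niu \cite{WN} proposed that a quantum Hall state has a degeneracy on a closed surface which is fixed by the topology. For the non-abelian states, $k\geq2$, field theory predicts a multiple of a Verlinde number \cite{MR,RG,BW}. The problem is to prove that, for finitely many particles, this is the dimension of the space of \emph{all} holomorphic wave functions with the prescribed zeros. Klevtsov and Zvonkine \cite{KZ} solved it for $k=1$, and computed the Chern character of the resulting bundle over the Jacobian. For $M=0$ the dimension is essentially known from the work of Thaddeus \cite{Th} and from \cite{FS2}. The sphere is treated in \cite{RR0,AKS,Re}, and the torus in \cite{RR0,ABKW}. To our knowledge the problem has remained open in genus $g\geq 2$ whenever $k\geq2$ and $M\geq1$, and so for all the non-abelian states of fermions in this series.

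We solve it for all $k$ and $M$. Let $V$ be the space of states of $N$ particles in a line bundle of degree $d$, with quasiholes of types $l_1,\dots,l_n$ pinned at distinct points (Definition \ref{def}). Put
\begin{equation}\label{param}
d_0=d-MN-(M+2)(g-1),\qquad h=kd_0-2N-\sum_j l_j .
\end{equation}
The integer $h$ is the number of free quasiholes. If $h=0$ and $2N+\sum l_j>k(2g-2+n)$, we prove that
\begin{equation}\label{main}
\dim V=\Big(\frac{kM+2}{2}\Big)^{g}\sum_{a=1}^{k+1}(-1)^{(a-1)d_0}
\Big(\frac{k+2}{2\sin^2\vartheta_a}\Big)^{g-1}
\prod_{j=1}^n\frac{\sin (l_j+1)\vartheta_a}{\sin\vartheta_a},
\end{equation}
where $\vartheta_a=\pi a/(k+2)$. For $2N\geq k(k+2g+n)$ we find $\dim V$ for every $d$; in particular $V=0$ when $h<0$. For $h=0$ the bundle of states over the Jacobian has Chern character $(\dim V)e^{-\nu\theta}$, where $\nu=k/(kM+2)$. In the terms of \cite{KZ}, the Hall conductance is exactly $\nu$.

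Our setting resembles that of Ding and Feigin \cite{DF}. When a current fails to commute with itself, they correct it by a Heisenberg factor which does not affect the integrability condition. They then work with the functional model and the semi-infinite construction of the commutative current. For the electron operator the analogous correction removes $\prod(t_i-t_j)^M$. On a curve of positive genus this can be done only locally, and it leaves a twist by the $M$-th power of a theta bundle. To control the twist, we identify the functional model with a multiplier ideal. The positivity needed for Nadel's vanishing theorem turns out to be exactly the condition under which the Euler characteristic becomes a Verlinde sum. The semi-infinite construction then lets $N$ tend to infinity without changing the bundle of states, and this gives projective flatness.

\section{Read--Rezayi states and commutative current operators}

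Fix integers $k\geq1$ and $M\geq0$. Let $\Gamma(t)$ be a vertex operator of a Heisenberg algebra commuting with $\hat{\mathfrak{sl}}(2)$, such that
$$\Gamma(t_1)\cdots\Gamma(t_N)=\prod_{i<j}(t_i-t_j)^M:\!\Gamma(t_1)\cdots\Gamma(t_N)\!:\,.$$
The electron operator is $e(t)\Gamma(t)$. We first describe what remains when $\Gamma(t)$ is removed.

\begin{defn}
For $0\leq r\leq k$, let $F^N_r$ be the space of symmetric polynomials in $t_1,\dots,t_N$ which vanish whenever $k+1$ variables are equal, and whenever $r+1$ variables are zero. Put $F^N_r=0$ if $r=-1$ or $N<0$. A sequence $\mu_1\geq\dots\geq\mu_N\geq0$ is \emph{$r$-admissible} if the multiplicities $a_i=\#\{j:\mu_j=i\}$ satisfy $a_0\leq r$ and $a_i+a_{i+1}\leq k$.
\end{defn}

The next two propositions are known \cite{FS,CGT,CLM}. We include their short proofs in the form we need.

\begin{prop}\label{lead}
The lexicographic leading monomials of the nonzero elements of $F^N_r$ are exactly the $t^\mu$ with $\mu$ $r$-admissible. Every monomial occurring in an element of $F^N_r$ has degree at least $N(N-r)/k$.
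\end{prop}

{\bf Proof.}
Let $t^\mu$ be the leading monomial of $f\in F^N_r$. The second vanishing condition gives $a_0\leq r$. Suppose that some $k+1$ parts of $\mu$ differ by at most one. Set the corresponding variables equal, and take the coefficient of the monomial to which $t^\mu$ specializes. Any redistribution of the sum of these parts gives, after reordering, either $\mu$ or a larger sequence. So this coefficient is a positive multiple of the leading coefficient of $f$, a contradiction.

Conversely, let $\mu$ be admissible. For $1\leq c\leq k$, the parts of $\mu^c=(\mu_c,\mu_{c+k},\dots)$ differ by at least two. In the variables $t_c,t_{c+k},\dots$, let $f_c$ be the square of the Vandermonde product times the monomial symmetric polynomial which makes the leading exponent $\mu^c$. If $\mu^c$ has no zero part, then $f_c$ is divisible by each of its variables. By the pigeonhole principle, $f_1\cdots f_k$ satisfies both vanishing conditions. Its symmetrization contains $t^\mu$ with a positive coefficient, and no larger monomial.

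An admissible $\mu$ has at most $km$ parts less than $2m$, and at most $km+r$ parts less than $2m+1$. Thus $|\mu|$ is least when the multiplicities are $r,k-r,r,k-r,\dots$. This least value equals $N(N-r)/k$ for $N=km$ and for $N=km+r$, and is linear in $N$ between these values. By convexity it is always at least $N(N-r)/k$. Since $F^N_r$ is graded, the last assertion follows. \qed

\begin{prop}\label{localseq}
For $0\leq r\leq k$, setting the last $r$ variables equal to zero gives an exact sequence
$$0\to F^N_{r-1}\to F^N_r\to t_1\cdots t_{N-r}\,F^{N-r}_{k-r}\to0 .$$
\end{prop}

{\bf Proof.}
The kernel is $F^N_{r-1}$ by definition. The image of $f$ has the form $t_1\cdots t_{N-r}f_1$, where $f_1$ vanishes when $k+1$ variables are equal. If $N\leq k$, there is no further condition to check. Otherwise consider $f$ as a polynomial in its last $k+1$ variables. Each monomial involves at least $k+1-r$ of them, so the component of degree $k+1-r$ is a multiple of the elementary symmetric polynomial. It vanishes on the diagonal, and is therefore zero. Hence $f_1\in F^{N-r}_{k-r}$.

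Deleting the zeros and lowering the other parts by one is a bijection from the $r$-admissible sequences with $a_0=r$ to the $(k-r)$-admissible sequences of length $N-r$. Surjectivity now follows from Proposition \ref{lead} by counting dimensions in each degree. \qed

\medskip
For a partition $\kappa=(\kappa_1,\dots,\kappa_m)$ of $N$, let $\phi_\kappa$ set the first $\kappa_1$ variables equal to $s_1$, the next $\kappa_2$ equal to $s_2$, and so on. We quote the following description of the Gordon filtration.

\begin{thm}[\cite{FS}; see also \cite{AKS}]\label{gordon}
Let $\kappa_1\leq k$. The image under $\phi_\kappa$ of
$$\{f\in F^N_k:\ \phi_{\kappa'}f=0\text{ for all $\kappa'$ lexicographically larger than }\kappa\}$$
consists of all products of $\prod_{a<b}(s_a-s_b)^{2\min(\kappa_a,\kappa_b)}$ with polynomials invariant under the permutations of equal parts of $\kappa$.
\end{thm}

Now let $C$ be a compact Riemann surface of genus $g$ and $C_N$ its symmetric power. For a line bundle $L$ of degree $d$, the bundle $L^{\boxtimes N}$ on $C^N$ descends to a line bundle $L_N$ on $C_N$. Let $\delta^{-1}$ be the line bundle on $C_N$ of antisymmetric functions. Then $\delta^2=\cO(\Delta)$, where $\Delta$ is the discriminant. Fix distinct points $w_1,\dots,w_n$ and labels $0\leq l_j\leq k$.

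\begin{defn}\label{def}
Let $\cI\subset\cO_{C_N}$ be the ideal of functions vanishing on all divisors which have multiplicity greater than $k$ at some point, or greater than $k-l_j$ at some $w_j$. Put
$$\cF^N(L)=\cI\otimes L_N\otimes\delta^{-M},\qquad V=H^0(C_N,\cF^N(L)).$$
We call $V$ the space of Read--Rezayi states.
\end{defn}

Thus a state is a holomorphic section of $L^{\boxtimes N}$ which, in a local coordinate, is $\prod_{i<j}(t_i-t_j)^M$ times a symmetric function satisfying the conditions of the functional model.

Let $w$ be a further point. Write $\cF^N_r(L)$ for the sheaf obtained by also marking $w$, with the label $k-r$. Then $\cF^N_k=\cF^N$. We put $\cF^N_r=0$ if $r=-1$ or $N<0$.

\begin{cor}\label{seq}
Let $0\leq r\leq k$, and let $\iota:C_{N-r}\to C_N$ be the map $D\mapsto D+rw$. There is an exact sequence
$$0\to\cF^N_{r-1}(L)\to\cF^N_r(L)\to
\iota_*\cF^{N-r}_{k-r}\big(L(-(rM+1)w)\big)\to0 .$$
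\end{cor}

{\bf Proof.}
Near a divisor of multiplicity $s$ at $w$, the space $C_N$ is isomorphic to an open subset of $C_s\times C_{N-s}$, and the ideals are external tensor products. Apply Proposition \ref{localseq} to the first factor. The product $t_1\cdots t_{N-r}$ accounts for one copy of $w$, and $\iota^*\delta\cong\delta\otimes\cO(rw)_{N-r}$ accounts for the others. \qed

\medskip
Choose an unmarked point $o$. Let $J=\operatorname{Pic}^0(C)$, and let $\alpha:C_N\to J$ be the map $D\mapsto\cO(D-No)$. We write $\theta$ for the class of the theta bundle $\Theta$ on $J$, and also for its pull-back to $C_N$, which is nef. The class $\eta$ of the divisor $o+C_{N-1}$ is ample. We have (\cite{ACGH}, Chapters VII and VIII)
\begin{equation}\label{classes}
\begin{gathered}
c_1(L_N)=d\eta,\qquad c_1(\delta)=(N+g-1)\eta-\theta,\\
c_1(K_{C_N})=(2g-2)\eta-c_1(\delta).
\end{gathered}
\end{equation}
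In particular,
\begin{equation}\label{twist}
c_1(L_N\otimes\delta^{-M})=(d_0+2g-2)\eta+M\theta .
\end{equation}
So, for fixed $d_0$, the Heisenberg factor contributes only the class $M\theta$.

\section{Integrability condition and the dimension formula}

We first rewrite the condition $e(t)^{k+1}=0$ as a condition of square integrability. Statements of this kind occur in the work of Ramadas \cite{Ra} and of Etingof and Stoica \cite{ES}. Let $\gamma$ be a rational number with
$$\frac2{k+1}\leq\gamma<\frac2k .$$
Put $r_j=k-l_j$ and $\beta_j=1-\gamma r_j/2$, and consider the effective $\mathbb Q$-divisor
$$B_\gamma=\frac{1+\gamma}2\,\Delta+\sum_j\beta_j\,(w_j+C_{N-1}).$$

\begin{prop}\label{mult}
The multiplier ideal of $B_\gamma$ is $\cI$.
\end{prop}

{\bf Proof.}
The Jacobian of $C^N\to C_N$ is the Vandermonde product, whose square is an equation of $\Delta$. So a germ $f$ lies in the multiplier ideal if and only if
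$$|f|^2\prod_{i<i'}|t_i-t_{i'}|^{-2\gamma}\prod_{i,j}|t_i-w_j|^{-2\beta_j}$$
is locally integrable on $C^N$.

Locally the poles form an arrangement of hyperplanes. Its irreducible flats are of two kinds: on $W_s$ some $s\geq2$ variables are equal, and on $W_{s,j}$ some $s\geq1$ variables equal $w_j$. Blowing them up in order of increasing dimension gives a log resolution \cite{DP,Te}. Hence $f$ is in the multiplier ideal if and only if, along each such flat through the point, its order exceeds the total weight of the hyperplanes containing the flat minus the codimension. These conditions are
\begin{equation}\label{orders}
\ord_{W_s}f>(s-1)\Big(\frac{\gamma s}2-1\Big),\qquad
\ord_{W_{s,j}}f>\frac\gamma2\,s(s-1-r_j).
\end{equation}
The right hand sides are negative for $s\leq k$ and $s\leq r_j$ respectively. They are non-negative for $s=k+1$ and $s=r_j+1$. So \eqref{orders} implies $f\in\cI$.

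Conversely, let $f\in\cI$. At any point of a flat, expand $f$ in the $s$ variables concerned, with the others fixed. The homogeneous components lie in $F^s_k$ or $F^s_{r_j}$. By Proposition \ref{lead}, the two orders are at least $s(s-k)/k$ and $s(s-r_j)/k$. As $\gamma/2<1/k$, this gives \eqref{orders} for $s>k$ and $s>r_j$. \qed

\medskip
With $d_0$ and $h$ as in \eqref{param}, put
$$b=d_0+h+1-2g-n .$$

\begin{thm}\label{van}
If $b\geq0$, then $H^i(C_N,\cF^N(L))=0$ for all $i>0$.
\end{thm}

{\bf Proof.}
We use Nadel's theorem (\cite{La}, Theorem 9.4.8). Let $A$ be a line bundle and $B$ an effective $\mathbb Q$-divisor on a smooth projective variety. If $A-K-B$ is nef and big, then $A$ tensored with the multiplier ideal of $B$ has no higher cohomology.

Take $A=L_N\otimes\delta^{-M}$ and $B=B_\gamma$. By \eqref{classes}, the class of $A-K-B$ is
\begin{equation}\label{ample}
\varepsilon_\gamma\,\eta+(M+\gamma)\theta,\qquad
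\varepsilon_\gamma=d_0-\gamma(N+g-1)-\sum_j\beta_j .
\end{equation}
For $\gamma=2/(k+1)$ we have $\beta_j=(l_j+1)/(k+1)$ and $\varepsilon_\gamma=(b+1)/(k+1)>0$. So the class is ample. \qed

\medskip
It remains to compute the Euler characteristic. Define polynomials in $\tau$ by $p_0=0$, $p_1=1$ and $p_{r+1}=\tau p_r-p_{r-1}$. Then $p_r(2\cos\vartheta)=\sin r\vartheta/\sin\vartheta$. The recursion gives, by induction,
\begin{equation}\label{cheb}
\begin{gathered}
p_{k+1-r}=p_{k+1}p_{r+1}-p_{k+2}p_r,\\
S:=\sum_{r=1}^{k+1}p_r^2=p'_{k+2}p_{k+1}-p'_{k+1}p_{k+2}.
\end{gathered}
\end{equation}
The odd function $y=p_{k+1}/p_{k+2}$ is a local coordinate at $\tau=\infty$. Put
$$z=y^2,\qquad u_r=y^rp_{r+1},\qquad \rho=u_k,\qquad c=p_{k+1}^2/S .$$
The functions $u_0,\dots,u_k$ and $c$ are even and equal to $1$ at infinity, so they lie in $1+z\mathbb Q[[z]]$. Let $u=(u_0,\dots,u_k)$. On $\mathbb Q[[z]]^{k+1}$ define the transfer matrix of the admissible sequences, and a bilinear form, by
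$$(Tv)_r=\sum_{a=0}^rz^av_{k-a},\qquad (v,v')=\sum_{r=0}^kz^{k-r}v_rv'_r .$$

\begin{lemma}\label{transfer}
For every $v$ and every $m\geq0$,
$$T^mv\equiv\rho^m\frac{(v,u)}{(u,u)}\,u\pmod{z^m}.$$
For $\mathbf 1=(1,\dots,1)$ we have $(\mathbf 1,u)/(u,u)=c$.
\end{lemma}

{\bf Proof.}
With $u_{-1}=0$, the first identity in \eqref{cheb} reads $\rho(u_r-u_{r-1})=z^ru_{k-r}$. Hence $Tu=\rho u$. The operator $T$ is self-adjoint, and $(u,u)=z^kS$ is a unit. If $v$ is orthogonal to $u$, then $z$ divides $v_k$, so $Tv=zv'$ with $v'$ orthogonal to $u$. This proves the congruence. Finally $(\mathbf 1,u)=(Tu)_k=\rho^2=z^kp_{k+1}^2$. \qed

\medskip
By Riemann--Roch, $\chi(\cF^N(L))$ depends on $L$ only through its degree. For $d_0\in\mathbb Z$ put
$$Z(d_0)=\sum_{N\geq0}\chi(\cF^N(L))\,z^N,$$
where in the $N$-th term $L$ has degree $d_0+MN+(M+2)(g-1)$.

\begin{lemma}\label{points}
Adding a marked point with label $l$ multiplies $Z(d_0)$ by $u_{k-l}/\rho$.
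\end{lemma}

{\bf Proof.}
Let $Z_r(d_0)$ be the series formed with the sheaves $\cF^N_r$. By Corollary \ref{seq}, $Z_r(d_0)-Z_{r-1}(d_0)=z^rZ_{k-r}(d_0-1)$. Thus $T$ takes the vector $(Z_r(d_0-1))_r$ to $(Z_r(d_0))_r$. The latter therefore lies in the image of every power of $T$, and by Lemma \ref{transfer} it is a multiple of $u$. Its last component is $Z(d_0)$. \qed

\medskip
To find the dependence on the genus we allow disconnected curves, as in the universality argument of \cite{EGL}.

\begin{lemma}\label{univ}
Let $n=0$ and fix $k,M,N$. There is a polynomial in two variables whose value at $(\deg L,\chi(\cO_C))$ is $\chi(\cF^N(L))$, for every $L$ and every smooth projective curve $C$, connected or not.
\end{lemma}

{\bf Proof.}
For a partition $\kappa$ of $N$ with $m$ parts, $m_i$ of which equal $i$, let $C_\kappa=\prod_iC_{m_i}$. Let $\iota_\kappa:C_\kappa\to C_N$ be the finite map $(D_i)\mapsto\sum iD_i$. Filter $\cI$ by the vanishing of the pull-backs under these maps, in decreasing lexicographic order. Any finite subset of $C$ has a neighbourhood isomorphic to an open subset of $\mathbb C$. So by Theorem \ref{gordon} the quotients are the sheaves $\iota_{\kappa*}\cO(-E_\kappa)$ with $\kappa_1\leq k$. Here $E_\kappa$ pulls back to $\sum_{a<a'}2\min(\kappa_a,\kappa_{a'})\Delta_{aa'}$ on $C^m$, where the $\Delta_{aa'}$ are the diagonals.

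Write $L^{(a)}$ and $K^{(a)}$ for the classes of $L$ and $K_C$ on the $a$-th factor of $C^m$. The classes of $L_N$ and $\delta$ pull back to
$$\sum_a\kappa_aL^{(a)}\qquad\text{and}\qquad
\sum_{a<a'}\kappa_a\kappa_{a'}\Delta_{aa'}-\sum_a\binom{\kappa_a}2K^{(a)} .$$
The cotangent space of a symmetric power at $D$ is $H^0(K_C|_D)$. Hence the cotangent bundle of $C_\kappa$ pulls back to a bundle with Chern roots $K^{(a)}-\sum\Delta_{a'a}$, the sum being over $a'<a$ with $\kappa_{a'}=\kappa_a$.

By Riemann--Roch on $C_\kappa$, the contribution of $\kappa$ is therefore the integral over $C^m$ of a universal polynomial in the classes $L^{(a)},K^{(a)},\Delta_{aa'}$. Restrict to one diagonal after another; the normal bundle is $K_C^{-1}$ each time. The integral of each monomial becomes zero or, up to sign, a product of factors $\deg L$ and $\deg K_C=-2\chi(\cO_C)$. \qed

\medskip
Define the polynomials
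$$G=\tfrac12\big(kS-p'_{k+1}p_{k+2}\big),\qquad H=S+MG .$$

\begin{prop}\label{series}
For a connected curve of genus $g$,
$$Z(d_0)=\rho^{d_0}\,c^{1-g}\,(H/S)^g\prod_j\frac{u_{k-l_j}}{\rho}.$$
\end{prop}

{\bf Proof.}
By Lemma \ref{points} we may assume $n=0$. We begin with $C=\mathbb P^1$ and $M=0$. For fixed $N$ and large $d$, the Euler characteristic is the dimension of the space of elements of $F^N_k$ of degree at most $d$ in each variable. By Proposition \ref{lead} this is the number of $k$-admissible $\mu$ with $\mu_1\leq d$, which is $[z^N](T^{d+1}\mathbf 1)_k$. By Lemma \ref{transfer} it equals $[z^N]\,c\rho^{d+2}$. Both this expression and the Euler characteristic are polynomials in $d$, so they agree for all $d$.

On $(\mathbb P^1)_N=\mathbb P^N$ we have $\delta=\cO(N-1)$. So for any $M$ the Euler characteristic is $[z^N]\,c\rho^{d+2-M(N-1)}$. From \eqref{cheb},
\begin{equation}\label{dlog}
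\frac{dy}y=-\frac{S\,d\tau}{p_{k+1}p_{k+2}},\qquad
\frac{d\log\rho}{d\log z}=\frac GS .
\end{equation}
Put $\zeta=z\rho^M$, so that $d\log\zeta=(H/S)\,d\log z$. Changing the variable in a residue gives, for any power series $\varphi$,
\begin{equation}\label{lagr}
[\zeta^N]\,\varphi=[z^N]\,\rho^{-MN}(H/S)\,\varphi .
\end{equation}
Therefore the identity
$$\sum_{N\geq0}\chi(\cF^N(L))\,\zeta^N=\rho^{\deg L}\big(c\rho^{M+2}S/H\big)^{\chi(\cO_C)},$$
in which $L$ is fixed, holds for $\mathbb P^1$. Both sides are multiplicative under disjoint unions, so it holds for any union of projective lines. By Lemma \ref{univ}, the coefficients on both sides are polynomials in $\deg L$ and $\chi(\cO_C)$. Hence it holds for every curve. Put $\chi(\cO_C)=1-g$ and apply \eqref{lagr} once more. \qed

\medskip
For a polynomial $\varphi(\tau)$, let $\langle\varphi\rangle$ be the coefficient of $\tau^{-1}$ in the expansion at infinity of
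$$\varphi\cdot\frac{p_{k+1}^{\,b}\prod_jp_{k+1-l_j}}{p_{k+2}^{\,h+1}} .$$

\begin{thm}\label{dim}
We always have $\chi(\cF^N(L))=\langle H^g\rangle$. If $b\geq0$, then
$$\dim V=\langle H^g\rangle=\sum_{a=1}^{k+1}\operatorname*{Res}_{\tau=2\cos\vartheta_a}
\frac{H^g\,p_{k+1}^{\,b}\prod_jp_{k+1-l_j}}{p_{k+2}^{\,h+1}}\,d\tau .$$
\end{thm}

{\bf Proof.}
The Euler characteristic is the residue of $y^{-2N}Z(d_0)\,dy/y$ at $y=0$. By Proposition \ref{series},
$$y^{-2N}Z(d_0)=y^h\,p_{k+1}^{\,d_0+2-2g-n}\,S^{-1}H^g\prod_jp_{k+1-l_j}.$$
Together with \eqref{dlog} this gives the first assertion. If $b\geq0$, the only finite poles are at the roots $2\cos\vartheta_a$ of $p_{k+2}$, and Theorem \ref{van} applies. \qed

\begin{cor}\label{wn}
\emph{(1)} If $h=0$ and $2N+\sum l_j>k(2g-2+n)$, then \eqref{main} holds.

\emph{(2)} If $h<0$ and $b\geq0$, then $\cF^N(L)$ has no cohomology in any degree.

\emph{(3)} Let $2N\geq k(k+2g+n)$. Then $V=0$ whenever $h<0$, and $\dim V=\langle H^g\rangle$ whenever $h\geq0$.
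\end{cor}

{\bf Proof.}
(1) For $h=0$ the inequality is equivalent to $b\geq0$, and the poles are simple. Put $\epsilon=(-1)^{a-1}$. At $\tau=2\cos\vartheta_a$ we have
$$p_{k+1-l}=\epsilon\,p_{l+1},\qquad S=\epsilon\,p'_{k+2}=\frac{k+2}{2\sin^2\vartheta_a},\qquad G=\frac k2S .$$
The sign in the residue is $\epsilon^{b+n+1}=\epsilon^{d_0}$, and we obtain \eqref{main}.

(2) There are no finite poles, so the Euler characteristic is zero. Now use Theorem \ref{van}.

(3) If $h\geq-k$, then $d_0\geq 2N/k-1$, and so $b\geq0$. Replacing $L$ by $L(o)$ enlarges $V$ and raises $h$ by $k$. This reduces the case $h<-k$ to the case $-k\leq h<0$. \qed

\medskip
For example, let $n=h=0$. For $k=1$ we recover the number $(M+2)^g$ of \cite{KZ}. For the Moore--Read state with $N\geq2g-1$ we get
$$\dim V=(M+1)^g\,2^{g-1}\big(2^g+(-1)^N\big).$$
For $k=3$, $M=1$ and $N\geq3g$ we get
$$\dim V=2\,(5/2)^g\big((5+\sqrt5)^{g-1}+(5-\sqrt5)^{g-1}\big),$$
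which is $1,10,125$ for $g=0,1,2$.

\section{Semi-infinite construction and the bundle of states}

We now let $g\geq1$ and $b\geq0$, and vary the line bundle. Let $\cP$ be the normalized Poincar\'e bundle on $J\times J$, chosen so that $(\alpha\times1)^*\cP$ restricts to $P_N$ on $C_N\times\{P\}$. By Theorem \ref{van},
$$\bV=\bV^N(L)=\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*\cF^N(L)\otimes(\alpha\times1)^*\cP\big)$$
is a vector bundle on $J$, its formation commutes with base change, and the higher direct images vanish. Its fibre at $P$ is the space of states for $L\otimes P$.

\begin{thm}\label{chern}
In $H^*(J,\mathbb Q)$ we have
$$\ch\bV=\sum_{i=0}^g\langle H^{g-i}G^i\rangle\,\frac{(-\theta)^i}{i!}.$$
If $h=0$, then $\ch\bV=(\dim V)\,e^{-\nu\theta}$ with $\nu=k/(kM+2)$.
\end{thm}

{\bf Proof.}
We first show that $\xi=\ch(R\alpha_*\cF^N(L))$ is a polynomial in $\theta$. Translations act trivially on $H^*(J)$, so the proof of Lemma \ref{points} applies to the generating series of the classes $\xi$. We may therefore assume $n=0$.

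By the proof of Lemma \ref{univ} and Grothendieck--Riemann--Roch, $\xi$ is a sum of push-forwards of polynomials in point classes and diagonal classes, under the maps $C^m\to J$, $(s_a)\mapsto\sum\kappa_a(s_a-o)$. The symplectic group of $H^1(C,\mathbb Q)$ acts on $H^*(C^m)$ and $H^*(J)$, preserving products and integrals. The pull-back maps are equivariant, hence so are their adjoints, the push-forward maps. Point classes and diagonal classes are invariant. So $\xi$ is invariant, and the invariants in $H^*(J)$ are the polynomials in $\theta$.

Write $\xi=\sum\xi_j\theta^j/j!$. Replace $M$ by $M+s$, with $d_0$ fixed. By \eqref{twist} and Theorem \ref{dim},
$$\sum_j\binom gj\xi_js^{g-j}=\int_J\xi\,e^{s\theta}=\langle(H+sG)^g\rangle$$
for all integers $s\geq0$. Thus $\xi_j=\langle H^jG^{g-j}\rangle$.

By the projection formula, $\bV$ is the Fourier--Mukai transform of $R\alpha_*\cF^N(L)$. On cohomology this transform takes $\theta^j/j!$ to $(-\theta)^{g-j}/(g-j)!$ \cite{Be}, which gives the formula. If $h=0$, the poles are simple and $G=\nu H$ at each of them. \qed

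\medskip
The semi-infinite monomials of \cite{FS,DF} have periodic tails, with $k$ factors in every two modes. The next proposition says that adding one period does not change the bundle of states.

\begin{prop}\label{stab}
If $h=0$ and $b\geq0$, then placing $k$ particles at $o$ gives an isomorphism
$$\bV^{N+k}\big(L((kM+2)o)\big)\cong\bV^N(L).$$
\end{prop}

{\bf Proof.}
Put $L'=L((kM+2)o)$. Corollary \ref{seq} with $w=o$, applied for $r=k$ and then for $r=0$, gives
$$0\to\cF^{N+k}_{k-1}(L')\to\cF^{N+k}(L')\to\iota_*\cF^N(L)\to0,$$
and $\alpha\circ\iota=\alpha$. For the middle term the parameters $(d_0,h,b)$ become $(d_0+2,0,b+2)$. The first term has an additional marked point with label $1$, so for it they become $(d_0+2,-1,b)$. By Corollary \ref{wn}(2), the first term has no cohomology after tensoring with any $P_N$. Hence all its direct images on $J$ vanish. \qed

\begin{thm}
Let $h=0$, $b\geq0$ and $m_0=kM+2$, and let $[m]$ denote multiplication by $m$ on $J$. Then $[m_0]^*\bV\otimes\Theta^{km_0}$ is an iterated extension of unitary flat bundles, and it has a flat holomorphic connection. In particular $[m_0]^*\bV$ is projectively flat.
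\end{thm}

{\bf Proof.}
Fix a rational $\gamma$ with $2/(k+1)\leq\gamma<2/k$. Each application of Proposition \ref{stab} raises the number $\varepsilon_\gamma$ of \eqref{ample} by $2-k\gamma>0$. So we may assume $\varepsilon_\gamma>0$ without changing $\bV$.

Let $m$ and $s$ be positive integers with $s(M+\gamma)>m^2$. Write $\theta_1,\theta_2$ for the theta classes of the factors of $J\times J$. The class
$$\omega=(M+\gamma)\theta_1+m\,c_1(\cP)+s\theta_2$$
is ample, because its Hermitian form is that of $\theta$ tensored with the positive definite matrix
$\left(\begin{smallmatrix}M+\gamma&\pm m\\ \pm m&s\end{smallmatrix}\right)$.
It stays ample if a small multiple of $\theta_2$ is subtracted. Hence $\varepsilon_\gamma\eta+(\alpha\times1)^*\omega$ is ample on $C_N\times J$. Nadel's theorem for the divisor $B_\gamma\times J$, followed by the Leray spectral sequence, gives
$$H^i(J,[m]^*\bV\otimes\Theta^s)=0\qquad(i>0).$$
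As $\Theta^3$ is very ample, Castelnuovo--Mumford regularity shows that $[m]^*\bV\otimes\Theta^{s+3g}$ is globally generated. So the $\mathbb Q$-twist of $\bV$ by $m^{-2}(s+3g)\theta$ is nef (\cite{La}, Section 6.2).

Take $s$ as small as possible, let $m\to\infty$, and then let $\gamma\to2/k$. Since $1/(M+2/k)=\nu$, the twist of $\bV$ by $\nu\theta$ is nef. Therefore $[m_0]^*\bV\otimes\Theta^{km_0}$ is nef, and by Theorem \ref{chern} its first Chern class is zero. A nef bundle with zero first Chern class is an iterated extension of unitary flat bundles (\cite{DPS}, Theorem 1.18), and such an extension has a flat holomorphic connection (\cite{Si}, Section 3). \qed

\medskip
The last theorem concerns the holomorphic bundle $\bV$. It does not say that the Berry connection of the physical inner product is projectively flat for finite $N$, and a comparison of the two as $N\to\infty$ remains to be made. We have also left the range $b<0$ open, apart from Corollary \ref{wn}(3). Finally, the transfer matrix argument should apply to other commutative currents, such as the one behind the Gaffnian state. There one would need a replacement for Proposition \ref{mult}.

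\end{document}
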